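\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\def\O{{\mathcal O}}
\def\C{{\mathcal C}}
\def\M{{\mathcal M}}
\def\D{{\mathbf D}}
\def\St{{\mathbf S}}
\def\PP{{\mathbb P}}
\def\Af{{\mathbb A}}
\def\Gm{{\mathbb G}_m}
\def\p{{\mathfrak p}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The Thomason--Trobaugh theorems on wild Artin stacks\\ via Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
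Let $X$ be an Artin stack of finite type over a field of characteristic $p$, with the resolution property and arbitrary affine stabilizers. We prove that perfect complexes extend from open substacks of $X$, up to direct summands, after a bounded number of Frobenius pullbacks. Once Frobenius is inverted, the $K$-theory of these stacks satisfies localization, Nisnevich descent, descent for projective abstract blow-ups, homotopy invariance for affine bundles and Weibel's vanishing conjecture. Without Frobenius the extension theorem is false, and we determine exactly when it holds for the classifying stack of a finite group over a quasi-projective scheme.
\end{abstract}

{\footnotesize{\it 2020 Mathematics Subject Classification.} Primary 14A20; Secondary 14F08, 19E08, 19D35}

{\footnotesize{\it Key words and phrases}: algebraic stack, perfect complex, Frobenius, stable homotopy category, equivariant $K$-theory.}

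\section{Introduction}

In \cite{Est}, Estrada constructs monoidal model structures for the derived category of quasi-coherent sheaves on geometric stacks and on stacks with the resolution property. He conjectures that the resulting category is a stable homotopy category in the sense of \cite{HPS}, as it is for schemes. On a scheme the strongly dualizable generators, the perfect complexes, are also compact. This underlies the theorems of Thomason and Trobaugh \cite{TT}: perfect complexes extend from open subschemes up to direct summands, and hence $K$-theory satisfies localization and Nisnevich descent. The proof of Weibel's conjecture by Kerz, Strunk and Tamme \cite{KST} builds on these results.

This theory has been carried over to many stacks by Hall and Rydh \cite{HR17}, Krishna and Ravi \cite{KR}, Hoyois and Krishna \cite{HK}, and Bachmann, Khan, Ravi and Sosnilo \cite{BKRS}. The $K$-theoretic results all require perfect complexes to be compact. For a stack with affine diagonal in characteristic $p$, that forces every stabilizer to be linearly reductive \cite{HR15}. Thus an action of $\mathbb Z/p$, $\mathbb G_a$ or $\mathrm{GL}_2$ on a singular variety is excluded as soon as it has a fixed point. The method cannot be adapted, since the derived category of $B\mathbb G_a$ has no nonzero compact object \cite{HNR}.

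The purpose of this paper is to show that the theory holds for arbitrary affine stabilizers, provided that one works up to the absolute Frobenius $F$. Let $X$ be a stack of finite type over a field of characteristic $p$, with affine stabilizers and the resolution property. In the first part we find an integer $d$ such that, for every perfect complex $P$ on every open substack of $X$, the complex $F^{d*}(P\oplus P[1])$ extends to a perfect complex on $X$ (Theorem \ref{extension}). We then replace the derived category by a stable homotopy category $\St(X)$, which satisfies base change for projective morphisms and gluing along blow-ups (Theorems \ref{basechange} and \ref{gluing}).

The second part concerns the spectrum $K^F(X)=K(X)[F^{-1}]$, that is, the $K$-theory of the perfection of $X$. Our main result (Theorem \ref{main}) is that $K^F$ satisfies localization, Nisnevich descent and descent for projective abstract blow-ups, is invariant under affine bundles, and vanishes in degrees below minus the covering dimension. The first four properties also hold for all stacks with quasi-finite separated diagonal (Corollary \ref{quasifinite}). Finally we show that Frobenius cannot be omitted from the extension theorem. If $S$ is quasi-projective and $G$ is a finite group of order divisible by $p$, then Thomason's extension theorem holds on $S\times BG$ if and only if $S$ has isolated singularities (Theorem \ref{sharp}).

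Several ingredients come from the case of schemes. The two nilpotence properties of Frobenius that we use are taken from Bhatt and Scholze \cite{BS}, whose base change and descent theorems for perfect schemes are the model for Section \ref{secS}. Their theorems pass by descent to the derived category of a perfect stack, but in the absence of compactness this does not give extension of perfect complexes or descent for $K$-theory. Homotopy invariance for perfect schemes is in Antieau, Mathew and Morrow \cite{AMM}. Equivariant $K$-theory of perfections was studied by L\"owit \cite{Low}, with emphasis on torus actions. Section \ref{secmod} adapts the technique of killing $K$-classes by flattening, due to Kerz, Strunk and Tamme \cite{KS,KST,KST21} and used on stacks in \cite{HK}.

\section{Preliminaries on perfect complexes}\label{prelim}

Throughout, $k$ is a field of characteristic $p>0$, and stacks are algebraic and of finite type over $k$. Derived categories are stable $\infty$-categories with cohomological indexing. Pullbacks and tensor products of complexes are derived. Fibre products of stacks are classical unless we say otherwise.

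\begin{definition}
A stack is basic if it has affine stabilizers and every coherent sheaf on it is a quotient of a vector bundle.
\end{definition}

For example, $[Y/G]$ is basic if $G$ is any affine algebraic group scheme and $Y$ has a $G$-linearized ample line bundle \cite{Tho}. By the theorem of Totaro and Gross \cite{Tot,Gro}, the basic stacks are the quotients $[Y/\mathrm{GL}_n]$ with $Y$ quasi-affine. Such a $Y$ is closed in an invariant open subset of a finite-dimensional representation. Hence {\it every basic stack is a closed substack of a smooth basic stack}.

A stack that is quasi-projective over a basic stack is basic. A projective morphism to a basic stack is a closed immersion followed by the projection of a projective bundle. On a basic stack, a bounded complex with coherent cohomology is represented by a bounded above complex of vector bundles, and a perfect complex by a bounded one.

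We write $\Perf_Z(X)$ for the perfect complexes supported on a closed substack $Z$. The nonconnective $K$-theory spectra of $\Perf(X)$ and $\Perf_Z(X)$ are $K(X)$ and $K(X\text{ on }Z)$. We use the following standard facts.

\begin{enumerate}
\item[(P1)] Call an exact functor $\mathcal A\to\mathcal B$ of small idempotent complete stable categories, with kernel $\mathcal K$, a {\it quotient up to summands} if $\mathcal A/\mathcal K\to\mathcal B$ is fully faithful and every object of $\mathcal B$ is a summand of an object of the image. Then $B\oplus B[1]$ lies in the image for all $B\in\mathcal B$, and $K(\mathcal K)\to K(\mathcal A)\to K(\mathcal B)$ is a fibre sequence. Also, $K$ commutes with filtered colimits.
\item[(P2)] If $\M$ is smooth and basic, then $\Perf(\M)=\D^b(\mathrm{Coh}\,\M)$. Therefore $\Perf(\M)/\Perf_Z(\M)=\Perf(\M\setminus Z)$.
\item[(P3)] Let $W\to X$ be an {\it \'etale neighbourhood} of $Z$, that is, a representable \'etale morphism which is an isomorphism over $Z$. Put $U=X\setminus Z$. Then $\Perf(X)=\Perf(U)\times_{\Perf(W_U)}\Perf(W)$, by descent from algebraic spaces.
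\item[(P4)] If $V$ is a vector bundle of rank $r+1$ on $X$, then $\Perf(\PP(V))$ has a semiorthogonal decomposition into the twists of $\Perf(X)$ by $\O,\dots,\O(r)$.
\item[(P5)] If $Y\to X$ is smooth and representable, a coherent sheaf on $Y$ is perfect if and only if it has finite Tor-dimension over $X$.
\end{enumerate}

The absolute Frobenius $F$ is a natural endomorphism of all stacks over $\mathbb F_p$, including derived ones. So the following constructions are functorial in $X$.

\begin{definition}
We put
$$\Perf^F(X)=\colim\big(\Perf(X)\xrightarrow{F^*}\Perf(X)\xrightarrow{F^*}\cdots\big),\qquad K^F(X)=K(\Perf^F(X))=\colim_{F^*}K(X),$$
and we define $K^F(X\text{ \rm on }Z)$ in the same way.
\end{definition}

\section{Frobenius and derived intersections}

Let $N$ be a quasi-coherent complex on a possibly derived stack, and let $\varphi:F^*N\to N$ be a morphism. Its iterates $\varphi_n:F^{n*}N\to N$ are given by $\varphi_{n+1}=\varphi\circ F^*\varphi_n$. On a smooth affine chart, $\varphi$ induces a $p$-linear endomorphism of each $H^j(N)$. Its linearization is the map $H^j(F^*\tau^{\le j}N)\to H^j(N)$.

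\begin{lemma}\label{ghost}
Suppose that $N$ is concentrated in $m$ consecutive degrees. If $\varphi$ induces zero on every $H^j(N)$, then $\varphi_m=0$. If it induces nilpotent endomorphisms, then $\varphi_n=0$ for $n\gg0$.
\end{lemma}

\begin{proof}
The complex $F^*\tau^{\le j}N$ lies in degrees $\le j$, so its map to $N$ lifts to $\tau^{\le j}N$. The further composite to $H^j(N)[-j]$ is determined by its effect on $H^j$, and is therefore zero. So the map lifts to $\tau^{\le j-1}N$. If $b$ is the top degree of $N$, it follows by induction that $\varphi_n$ factors through $\tau^{\le b-n}N$, which vanishes for $n=m$. For the second assertion, apply the same argument to $F^e$ and $\varphi_e$ with $e$ large.
\end{proof}

Let $\M$ be a smooth basic stack and $i:Z\to\M$ a closed immersion. The Tor-dimension of $\O_Z$ over $\O_\M$ is finite, and we denote it by $d$. Consider a cartesian square
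\begin{equation}\label{square1}
\begin{CD}
E@>{g'}>>Z\\
@V{i'}VV@VV{i}V\\
X@>{g}>>\M.
\end{CD}
\end{equation}
For $P\in\Perf(Z)$, complete the base change morphism to a triangle
\begin{equation}\label{triangle}
C(P)\longrightarrow g^*Ri_*P\longrightarrow Ri'_*g'^*P .
\end{equation}
Since $F$ is an endomorphism of the square (\ref{square1}), the pullback of this triangle by $F^n$ maps naturally to the corresponding triangle for $F^{n*}P$.

\begin{proposition}\label{key}
The morphism $F^{d*}C(P)\to C(F^{d*}P)$ is zero for every $P\in\Perf(Z)$.
\end{proposition}

\begin{proof}
Let $W$ be the derived fibre product, with projections $a:W\to X$ and $b:W\to Z$. Its classical truncation is $E$, and $J=\tau^{\le-1}\O_W$ is concentrated in degrees $[-d,-1]$. Derived base change gives $g^*Ri_*P=Ra_*b^*P$. The triangle (\ref{triangle}) is then obtained from $J\to\O_W\to\O_E$ by applying $Ra_*(-\otimes b^*P)$.

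The map $F^*J\to F^*\O_W=\O_W$ lifts uniquely to a map $\varphi:F^*J\to J$. The morphism in the statement is the composite
$$F^{d*}Ra_*(J\otimes b^*P)\longrightarrow Ra_*(F^{d*}J\otimes b^*F^{d*}P)\xrightarrow{\ \varphi_d\ }Ra_*(J\otimes b^*F^{d*}P).$$
The Frobenius of a simplicial commutative $\mathbb F_p$-algebra is zero on $\pi_j$ for all $j>0$ \cite[Proposition 11.6]{BS}. Hence $\varphi_d=0$ by Lemma \ref{ghost}.
\end{proof}

\begin{corollary}\label{split}
For every $P\in\Perf(Z)$, the counit $i^*Ri_*F^{d*}P\to F^{d*}P$ has a section. In particular $F^{d*}P$ is a summand of the restriction of a perfect complex on $\M$.
\end{corollary}

\begin{proof}
Take $g=i$. Then $E=Z$, and the second map in (\ref{triangle}) is the counit. The connecting map $F^{d*}P\to C(F^{d*}P)[1]$ factors through $F^{d*}C(P)[1]\to C(F^{d*}P)[1]$, so it vanishes. The complex $Ri_*F^{d*}P$ is perfect by (P2).
\end{proof}

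\section{Extension of perfect complexes}

\begin{theorem}\label{extension}
Let $X$ be a basic stack. Choose a closed immersion $i:X\to\M$ into a smooth basic stack, and let $d$ be the Tor-dimension of $\O_X$ over $\O_\M$. Let $U\subseteq X$ be open, with complement $Z$.
\begin{enumerate}
\item The functor $\Perf(X)/\Perf_Z(X)\to\Perf(U)$ is fully faithful.
\item For every $P\in\Perf(U)$, the complex $F^{d*}(P\oplus P[1])$ is the restriction of a perfect complex on $X$.
\end{enumerate}
In particular $\Perf^F(X)\to\Perf^F(U)$ is a quotient up to summands.
\end{theorem}

\begin{proof}
Put $\M^\circ=\M\setminus Z$, so that $U$ is closed in $\M^\circ$.

(1) Let $P,P'\in\Perf(X)$, and put $H=Ri_*(P^\vee\otimes P')\in\Perf(\M)$. For $L\in\Perf(\M)$ we have
$$\Hom_X(P\otimes i^*L,P')=\Hom_\M(L,H),$$
compatibly with restriction to $\M^\circ$. A morphism $u:P|_U\to P'|_U$ thus corresponds to a morphism $\O_{\M^\circ}\to H|_{\M^\circ}$. By (P2), the latter is represented by a fraction $\O_\M\leftarrow L\to H$ whose left arrow is invertible on $\M^\circ$. Then $P\leftarrow P\otimes i^*L\to P'$ represents $u$, so the functor is full.

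If $v:P\to P'$ vanishes on $U$, then (P2) gives an $L\to\O_\M$ of the same kind whose composite with the corresponding map $\O_\M\to H$ is zero. So $v$ vanishes on $P\otimes i^*L$, and the functor is faithful.

(2) By Corollary \ref{split}, $F^{d*}P$ is a summand of the restriction of a perfect complex on $\M^\circ$. That complex extends to $\M$ by (P2), and we restrict the extension to $X$. So $F^{d*}P$ lies in the idempotent completion of $\Perf(X)/\Perf_Z(X)$, and (P1) applies.

The last assertion follows by passing to the colimit along $F^*$.
\end{proof}

\section{The stable homotopy category $\St(X)$}\label{secS}

All stacks in this section are basic. We put
$$\St(X)=\mathrm{Ind}\,\Perf^F(X).$$
This is a closed symmetric monoidal category with compact unit, generated by compact, strongly dualizable objects. Its homotopy category is therefore a unital algebraic stable homotopy category in the sense of \cite{HPS}. A morphism $f:X'\to X$ induces a monoidal functor $f^*$ that preserves compact objects. Its right adjoint $f_*$ preserves colimits. It satisfies the projection formula, because the generators are dualizable. We keep the notation $Rf_*$ for the direct image of complexes of sheaves.

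For $P\in\Perf(X)$, let $P_n\in\St(X)$ be the image of $P$ from the $n$-th term of the colimit, so that $P_n=(F^*P)_{n+1}$. Any two compact objects come from the same term, and after reindexing we may take it to be the term $0$. For $Q\in\Perf(X)$ and $P\in\Perf(X')$, adjunction gives
\begin{equation}\label{hom}
\Hom(Q_0,f_*P_0)=\colim_n\Hom_X(F^{n*}Q,\,Rf_*F^{n*}P).
\end{equation}
If $Rf_*$ preserves perfect complexes, it follows that
\begin{equation}\label{push}
f_*P_0=\colim_n\,(Rf_*F^{n*}P)_n .
\end{equation}

\begin{theorem}\label{basechange}
Let $f:Y\to X$ be projective and let $g:X'\to X$ be arbitrary. Write $f'$ and $g'$ for their base changes. Then $g^*f_*\to f'_*g'^*$ is an isomorphism of functors $\St(Y)\to\St(X')$. If $f$ is a closed immersion, then $f_*$ is fully faithful.
\end{theorem}

\begin{proof}
All the functors preserve colimits, so we may evaluate on an object $P_0$. It is enough to treat projective bundles and closed immersions. For a projective bundle, $Rf_*$ preserves perfect complexes and commutes with base change, so (\ref{push}) gives the claim.

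Let $f$ be a closed immersion, and suppose first that $X$ is smooth. By (\ref{hom}) and (\ref{push}), the group of maps from $Q_0$ to the fibre of $g^*f_*P_0\to f'_*g'^*P_0$ is
$$\colim_n\Hom_{X'}\big(F^{n*}Q,\,C(F^{n*}P)\big).$$
This is zero by Proposition \ref{key}.

For general $X$, choose a closed immersion $i:X\to\M$ with $\M$ smooth. Then $Y\times_\M X=Y$ and $Y\times_\M X'=Y\times_XX'$. In the sequence
$$g^*i^*(if)_*\longrightarrow g^*f_*\longrightarrow f'_*g'^*,$$
the first map and the composite are invertible by the smooth case. Hence so is the second map. Taking $g=f$ shows that the counit $f^*f_*\to\mathrm{id}$ is invertible.
\end{proof}

By a {\it blow-up square} we mean a cartesian square
\begin{equation}\label{blowup}
\begin{CD}
E@>{i'}>>X'\\
@V{f'}VV@VV{f}V\\
Z@>{i}>>X
\end{CD}
\end{equation}
in which $i$ is a closed immersion, $f$ is projective, and $f$ is an isomorphism over $X\setminus Z$.

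\begin{theorem}\label{gluing}
For every blow-up square, the functor $\Phi:\St(X)\to\St(X')\times_{\St(E)}\St(Z)$ is an equivalence.
\end{theorem}

\begin{proof}
(I) We show that $\Phi$ is fully faithful. With $h=fi'$, this means that
\begin{equation}\label{unit}
A\longrightarrow f_*f^*A\times_{h_*h^*A}i_*i^*A
\end{equation}
is invertible for all $A\in\St(X)$. By the projection formula we may take $A$ to be the unit. Let $N$ be the fibre of
$$\O_X\longrightarrow Rf_*\O_{X'}\times_{Rh_*\O_E}Ri_*\O_Z .$$
It is bounded with coherent cohomology, and Frobenius induces a map $\varphi:F^*N\to N$.

For noetherian $\mathbb F_p$-schemes, cohomology of the structure sheaf of the perfection takes blow-up squares to cartesian squares \cite[Lemma 4.6]{BS}. So on a smooth affine chart of $X$, each element of $H^j(N)$ is killed by a power of $\varphi$. These modules are finitely generated, so $\varphi$ is nilpotent on them. By Lemma \ref{ghost}, $\varphi_n=0$ for $n\gg0$. Hence $\colim_n\Hom(F^{n*}Q,N)=0$ for all perfect $Q$, and (\ref{hom}) shows that (\ref{unit}) is invertible.

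(II) Let $A\in\St(X')$ satisfy $i'^*A=0$. We claim that $(A,0)=\Phi(f_*A)$. Theorem \ref{basechange} gives
$$i^*f_*A=0\qquad\text{and}\qquad f^*f_*A=p_{2*}p_1^*A,$$
where $p_1,p_2$ are the projections of $X'\times_XX'$. The diagonal $\Delta:X'\to X'\times_XX'$ is a closed immersion, and it is an isomorphism away from $p_1^{-1}(E)$. So it forms part of a blow-up square. Since $p_1^*A$ restricts to zero on $p_1^{-1}(E)$, step (I) for this square shows that $p_1^*A\to\Delta_*\Delta^*p_1^*A=\Delta_*A$ is invertible. Applying $p_{2*}$, we see that the counit $f^*f_*A\to A$ is invertible.

(III) Let $(A,B)$ be any object of the fibre product, so that $i'^*A=f'^*B$. By Theorem \ref{basechange} we have $\Phi(i_*B)=(i'_*i'^*A,B)$. The fibre of the natural map $(A,B)\to\Phi(i_*B)$ has the form treated in (II). The image of a fully faithful exact functor is closed under extensions, so it contains $(A,B)$.
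\end{proof}

\section{Perfect complexes on modifications}\label{secmod}

Frobenius plays no role in this section. Let $X$ be an integral basic stack. A {\it modification} of $X$ is a projective morphism $X'\to X$, with $X'$ integral, which is an isomorphism over a dense open substack. Modifications form a cofiltered system. We fix a smooth projective morphism $Y\to X$ and denote base change by a subscript.

\begin{lemma}\label{flatten}
Let $P$ be a bounded above complex of vector bundles on $Y$, and let $j\in\mathbb Z$. There is a modification $X'$ such that $\tau^{\ge j}(P_{X'})$ is perfect and its formation commutes with pullback to every further modification.
\end{lemma}

\begin{proof}
Let $u:P^{j-1}\to P^j$ be the differential. Over a dense open $U\subseteq X$ its image is flat. It defines a section over $U$ of a component of the relative Quot scheme of $P^{j-1}$, and this component is projective over $X$. Let $X'$ be the closure of the section, and let $P^{j-1}_{X'}\to I$ be the universal quotient. The sheaf $I$ is flat over $X'$.

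A sheaf that is flat over a reduced base has no nonzero subsheaf supported over a nowhere dense closed subset. Applied to $P^j_{X'}$, this shows that $u_{X'}$ factors through $I$. Applied to $I$, it shows that $I\to P^j_{X'}$ is injective, and stays injective on every further modification. So on all these modifications the truncation is the pullback of
$$0\to I\to P^j_{X'}\to P^{j+1}_{X'}\to\cdots .$$
The terms of this complex are flat over $X'$, and it is perfect by (P5).
\end{proof}

For a closed substack $H\subseteq Y$ we put
$$\C_H(Y)=\colim_{X'}\Perf_{H_{X'}}(Y_{X'}),\qquad \C(Y)=\C_Y(Y),$$
where $X'$ runs through the modifications of $X$.

\begin{proposition}\label{regular}
\begin{enumerate}
\item $K_{-n}(\C_H(Y))=0$ for all $n>0$.
\item If $s:H\to Y$ is an effective Cartier divisor which is smooth over $X$, then $Rs_*:K(\C(H))\to K(\C_H(Y))$ is an equivalence.
\end{enumerate}
\end{proposition}

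\begin{proof}
(1) Write $\C=\C_H(Y)$, and let $\otimes$ be the idempotent complete tensor product of $k$-linear stable categories. The functor $T\mapsto K(\C\otimes\Perf(T))$ on $k$-schemes satisfies Zariski descent and the projective bundle formula. So by the argument of Bass \cite[Section 6]{TT}, there is a surjection
$$K_0(\C\otimes\Perf(\Gm^n))\longrightarrow K_{-n}(\C)$$
which kills the classes restricted from $\Af^n$. It therefore suffices to show that $\C\otimes\Perf(\PP^n)\to\C\otimes\Perf(\Gm^n)$ is essentially surjective.

The functor $\Perf_H(Y)\otimes\Perf(T)\to\Perf_{H\times T}(Y\times T)$ is fully faithful by the K\"unneth formula. For $T=\PP^n$ it is an equivalence by (P4). The same holds on every modification. After replacing $X$ by a modification, we are thus given a perfect complex $Q$ on $Y\times\Gm^n$, supported on $H\times\Gm^n$.

Extend $Q$ to a bounded coherent complex $P$ on $Y\times\PP^n$ supported on $H\times\PP^n$. Choose $j$ below the Tor-amplitude of $Q$. By Lemma \ref{flatten}, $\tau^{\ge j}(P_{X'})$ is perfect for some $X'$. It has the required support, and it restricts to $Q_{X'}$.

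(2) Let $\C^{\le0}$ (resp.\ $\C^{\ge0}$) consist of the objects that lie in degrees $\le0$ (resp.\ $\ge0$) on all sufficiently high modifications. There are no nonzero maps from $\C^{\le0}$ to $\C^{\ge1}$, and Lemma \ref{flatten} provides truncation triangles. So this is a $t$-structure. It is bounded, because every object is represented by a bounded complex of vector bundles. The same applies to $\C(H)$.

Since $H$ and $Y$ are flat over $X$, the functor $Rs_*$ commutes with pullback to modifications. It is thus $t$-exact, and it is fully faithful on hearts. For $M$ in the heart of $\C$, consider the natural map $t:M(-H)\to M$. It is nilpotent, so the images of its powers give a finite filtration of $M$ with $t=0$ on each quotient.

If $t=0$ on $M$, then on some modification $M$ is the direct image of a coherent sheaf on $H_{X'}$. That sheaf has finite Tor-dimension over $X'$, so it is perfect by (P5). Hence the heart of $\C(H)$ is exactly the subcategory where $t=0$, which is closed under subobjects and quotients.

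Quillen's d\'evissage theorem now shows that the two hearts have the same connective $K$-theory. The connective $K$-theory of a stable category with a bounded $t$-structure is that of its heart \cite{Bar}. So $Rs_*$ is an isomorphism on $K_n$ for $n\ge0$. For $n<0$ both sides vanish by (1).
\end{proof}

\section{The $K$-theory of an Artin stack up to Frobenius}

The {\it covering dimension} $\delta(X)$ is the least dimension of a scheme with a faithfully flat morphism of finite type to $X$. We put $\delta(\emptyset)=-1$. For a Deligne--Mumford stack it is the usual dimension.

\begin{theorem}\label{main}
Let $X$ be a stack of finite type over a field of characteristic $p$, with affine stabilizers and the resolution property. Let $Z\subseteq X$ be closed, with complement $U$.
\begin{enumerate}
\item There is a fibre sequence $K^F(X\text{ \rm on }Z)\to K^F(X)\to K^F(U)$.
\item For every basic \'etale neighbourhood $W$ of $Z$, we have $K^F(X)\simeq K^F(U)\times_{K^F(W_U)}K^F(W)$.
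\item For every blow-up square (\ref{blowup}), we have $K^F(X)\simeq K^F(X')\times_{K^F(E)}K^F(Z)$.
\item For every torsor $A\to X$ under a vector bundle, $K^F(X)\to K^F(A)$ is an equivalence.
\item $K^F_{-n}(X)=0$ for all $n>\delta(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorem \ref{extension} and (P1). Part (2) follows from (1), since $\Perf_Z(X)=\Perf_Z(W)$ by (P3).

(3) Tamme's excision theorem \cite[Theorem 18]{Tam} says that $K$ takes a square of small stable categories to a cartesian square, provided that the Ind-completed square is cartesian and one of the two functors to its last corner has a fully faithful right adjoint. For the square of categories $\Perf^F$, these conditions are Theorems \ref{gluing} and \ref{basechange}.

We prove (4) and (5) by induction on $\delta(X)$, the empty stack being trivial. Part (3) with $X'=\emptyset$ shows that $K^F$ is unchanged by nilpotent thickenings, so we may assume that $X$ is reduced.

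Let $X'$ be a disjoint union of modifications of the irreducible components of $X$. It fits in a blow-up square in which $Z$ and $E$ are nowhere dense in $X$ and $X'$. Let $T\to X$ be a flat cover of dimension $\delta(X)$. By flatness, the preimage of $X\setminus Z$ is dense both in $T$ and in $T\times_XX'$. Therefore
\begin{equation}\label{drop}
\delta(Z)<\delta(X)\qquad\text{and}\qquad\delta(E)<\delta(X).
\end{equation}

(5) Let $\alpha\in K^F_{-n}(X)$ with $n>\delta(X)\ge0$. It is represented by a class in $K_{-n}(X)$. Apply Proposition \ref{regular}(1) to each component, with $H=Y$ equal to that component. This gives an $X'$ as above on which $\alpha$ vanishes. By (3) there is an exact sequence
$$K^F_{-n+1}(E)\to K^F_{-n}(X)\to K^F_{-n}(X')\oplus K^F_{-n}(Z).$$
The groups of $E$ and $Z$ vanish by (\ref{drop}) and induction. Hence $\alpha=0$.

(4) Write $A=Y\setminus H$, where $q:Y\to X$ is a projective bundle and $s:H\to Y$ is a hyperplane subbundle. For a basic stack $B$ over $X$, put
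$$N(B)=\cofib\big(K^F(B)\to K^F(A_B)\big),\qquad M(B)=\cofib\big(K(B)\oplus K(Y_B\text{ on }H_B)\to K(Y_B)\big).$$
By (1) we have $N(B)=\colim_{F^*}M(B)$, naturally in $B$. By (P4) and the triangles $\O(j-1)\to\O(j)\to Rs_*\O_H(j)$, the map
$$(q^*,Rs_*):K(B)\oplus K(H_B)\longrightarrow K(Y_B)$$
is an equivalence. If $B$ is integral, Proposition \ref{regular}(2) therefore shows that the colimit of $M(B')$ over the modifications $B'$ of $B$ is zero. The same then holds for $N$.

So every $\alpha\in\pi_nN(X)$ vanishes on some $X'$ as above. By (3), applied to $X$ and to $A$, there is an exact sequence
$$\pi_{n+1}N(E)\to\pi_nN(X)\to\pi_nN(X')\oplus\pi_nN(Z).$$
We have $N(E)=N(Z)=0$ by (\ref{drop}) and induction. Hence $\alpha=0$.
\end{proof}

For stacks with affine diagonal whose stabilizers are linearly reductive, the vanishing in (5) holds for $K$ itself \cite[Theorem D]{BKRS}. Part (4) makes the reduction to a maximal torus available on singular schemes.

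\begin{corollary}\label{torus}
Let $G$ be a split connected reductive group over $k$, with a split maximal torus $T$ contained in a Borel subgroup $B$. Let $Y$ be a $G$-scheme of finite type with a linearized ample line bundle. Then $K^F([Y/B])\simeq K^F([Y/T])$, and $K^F_*([Y/G])\to K^F_*([Y/T])$ is injective.
\end{corollary}

\begin{proof}
The morphism $[Y/T]\to[Y/B]$ is a composite of torsors under vector bundles, so Theorem \ref{main}(4) applies. The morphism $\pi:[Y/B]\to[Y/G]$ is smooth and projective, with $R\pi_*\O=\O$. So $\pi^*$ is injective on $K_*$, and hence on the colimit $K^F_*$.
\end{proof}

When the stabilizers are finite, the resolution property is not needed.

\begin{corollary}\label{quasifinite}
Parts (1)--(4) of Theorem \ref{main} hold with basic stacks replaced by stacks of finite type over $k$ with quasi-finite separated diagonal.
\end{corollary}

\begin{proof}
Such an $X$ has a representable Nisnevich covering by a stack that admits a finite flat cover by an affine scheme \cite[Theorem 4.1]{HR18}. The covering stack is basic \cite{Gro}. A splitting sequence for the covering \cite[Proposition 3.1]{HR18} gives open substacks $\emptyset=X_0\subseteq\dots\subseteq X_r=X$ and basic \'etale neighbourhoods $W_j\to X_j$ of $X_j\setminus X_{j-1}$.

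Let $U\subseteq X$ be open. By (P3), the functor $\Perf^F(U\cup X_j)\to\Perf^F(U\cup X_{j-1})$ is a pullback of the restriction functor from $W_j$ to an open substack. The latter is a quotient up to summands by Theorem \ref{extension}.

Quotients up to summands are stable under pullback. Indeed, objects $B\oplus B[1]$ lift, the kernel is unchanged, and the filtered colimit that computes maps in a Verdier quotient commutes with fibre products. They are also stable under composition. On Ind-completions the composite has a fully faithful right adjoint, and its kernel is generated by the first kernel together with lifts of the objects $B\oplus B[1]$ of the second.

So $\Perf^F(X)\to\Perf^F(U)$ is a quotient up to summands, which gives (1) and (2). Parts (3) and (4) follow by induction on $r$, using (2) for the neighbourhood $W_r\to X$ and its base changes.
\end{proof}

\section{Extension without Frobenius}

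Over a regular ring, permutation modules generate the perfect complexes with an action of a finite group; this is due to Mathew \cite[Theorem A.4]{Tre}. Over singular rings there are counterexamples \cite{Tre,BG}. Efimov and Positselski \cite{EP} showed that the Thomason--Trobaugh theorem fails for locally free matrix factorizations. We now show that on a wild classifying stack every non-isolated singularity obstructs extension. The operator $\theta$ in the proof is a variant of Eisenbud's cohomology operators \cite{Eis}.

\begin{theorem}\label{sharp}
Let $S$ be a quasi-projective $k$-scheme and $G$ a finite group of order divisible by $p$. The following conditions are equivalent:
\begin{enumerate}
\item For every open $U\subseteq S$, every perfect complex on $U\times BG$ is a summand of the restriction of a perfect complex on $S\times BG$.
\item The scheme $S$ is regular at all its non-closed points.
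\end{enumerate}
\end{theorem}

\begin{proof}
$(2)\Rightarrow(1)$. The singular locus $\Sigma$ of $S$ is finite. Put $U_0=U\setminus\Sigma$, and let $G_p$ be a Sylow $p$-subgroup. A coherent $G$-sheaf on $U_0$ is a summand of a sheaf induced from $G_p$. A coherent $G_p$-sheaf has a finite filtration with trivial action on the quotients. So $\Perf(U_0\times BG)$ is generated as a thick subcategory by the objects $C\otimes k[G/G_p]$ with $C\in\Perf(U_0)$.

These objects extend up to summands by \cite{TT}. By Theorem \ref{extension}(1), so does every perfect complex on $U_0\times BG$. Given $P$ on $U\times BG$, we can therefore choose a perfect complex $P'$ on $S\times BG$ that agrees with $P\oplus P[1]$ over $U_0$. Now glue $P\oplus P[1]$ over $U$ to $P'$ over $S\setminus(\Sigma\cap U)$.

$(1)\Rightarrow(2)$. Suppose that $S$ has a non-closed singular point. Choose an affine neighbourhood $\Spec A$ of it, with $A=Q/I$ and $Q$ a polynomial ring. Let $\p\subset Q$ be the corresponding prime, let $D=Q/\p$, and let $\kappa$ be the fraction field of $D$.

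Since $A_\p$ is not regular, the map $I_\p/\p I_\p\to\p Q_\p/\p^2Q_\p$ is not injective. So there are an element $f\in I$ with image in $\p^2Q_\p$ and a $Q$-linear map $\tau:I\to D$ with $\tau(f)\ne0$. Since $D$ is not a field, we can choose $\lambda\in Q_\p$ such that $\lambda\tau(f)\in\kappa$ is not integral over $D$.

Let $H=\langle\sigma\rangle\subseteq G$ have order $p$, and put $t=\sigma-1$. By a {\it lattice} over $A$ or $A_\p$ we mean a finite free module with an action of $H$. For a lattice $M$, put
$$h(M)=\ker(t)/\im(t^{p-1}),\quad\text{computed on }M\otimes\kappa .$$
This space vanishes exactly when $M\otimes\kappa$ is free over $\kappa H$. Lift $t$ to a matrix $T$ over $Q$ or $Q_\p$. The entries of $T^p$ lie in $I$ or $I_\p$, so we may form $\theta_M=\tau(T^p)$. This matrix commutes with $t$, and so it acts on $h(M)$.

This action is natural. Let $u:M\to N$ be a map of lattices, lift it to a matrix $\tilde u$, and put $v=T_N\tilde u-\tilde uT_M$. Then $T_N^p\tilde u-\tilde uT_M^p=\sum_{j=0}^{p-1}T_N^jvT_M^{p-1-j}$. Applying $\tau$ gives
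$$\theta_Nu-u\theta_M=\sum_{j=0}^{p-1}t^j\tau(v)t^{p-1-j},$$
which sends $\ker(t)$ into $\im(t^{p-1})$. Taking $u=\mathrm{id}$ shows that the action does not depend on the lift. For a lattice over $A$, the matrix $\theta$ has entries in $D$, so its eigenvalues are integral over $D$.

The local ring $\Lambda=Q_\p[t]/(t^p-\lambda f)$ is finite free over $Q_\p$. It is singular, because $t^p-\lambda f\in(\p,t)^2$. So a high syzygy $\widetilde M$ of its residue field is free over $Q_\p$ but not over $\Lambda$. Then $M=\widetilde M/I\widetilde M$ is a lattice over $A_\p$, and $\theta_M$ is the scalar $\lambda\tau(f)$. By the fibrewise criterion of flatness, $M\otimes\kappa$ is not free over $\Lambda/\p\Lambda=\kappa H$. Thus $h(M)\ne0$.

Spread $M$ out to an open subscheme of $S$ and induce it to $G$. The restriction to $H$ of the induced module contains $M$ as a summand. So by (1), $M$ is a summand of $N_\p$ for some complex $N$ of $AH$-modules that is perfect over $A$.

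The quotient of such complexes by the perfect $AH$-complexes is the stable category of $AH$-modules that are finite projective over $A$ \cite{KV}. The same holds over $A_\p$. After adding a summand with trivial action, we may therefore take $N$ to be a lattice over $A$, with $M$ a summand of $N_\p$ in the stable category. The functor $h$ kills projective modules, so $h(M)$ is a $\theta$-stable summand of $h(N_\p)$. Hence $\lambda\tau(f)$ is integral over $D$, a contradiction.
\end{proof}

{\bf Remarks:}
\begin{enumerate}
\item Theorem \ref{extension} also bounds the failure of localization for $K$ itself. The functor $F^{d*}$ is zero on the quotient of $\Perf(U)$ by the thick subcategory generated by $\Perf(X)$. So it acts as zero on the cofibre of $K(X)/K(X\text{ on }Z)\to K(U)$.
\item The proof of Theorem \ref{extension} uses only that $X$ is closed in a smooth stack with affine diagonal. It therefore applies to all locally closed substacks of such stacks, with or without the resolution property.
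\item Inverting Frobenius retains the representation theory of reductive stabilizers. If $G$ is split reductive, with character lattice $L$ and Weyl group $W$, then $K_0^F(BG)=\mathbb Z[L[1/p]]^W$, which contains the representation ring of $G$.
\item We do not know whether Theorem \ref{main} holds for every geometric stack of finite type over $k$. Our proof needs, at least Nisnevich locally, both a smooth ambient stack and enough vector bundles.
\end{enumerate}

\end{document}
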